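# Tight EFX Bounds for Chores with Bounded Marginal Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how closely envy-freeness up to any item (EFX) can be approached for indivisible chores with monotone costs, as a function of the number of agents and the largest marginal cost. If all marginals are at most 1, the optimal additive error is 0 for two agents, 1/2 for three agents, and 1 for four or more. For costs with binary marginals, EFX allocations are guaranteed **if and only if there are at most three agents**. The three-agent allocation can be found in polynomial time. The smallest previous binary counterexample had 18 agents.

We also give the multiplicative version. If one extra chore multiplies the cost of a nonempty bundle by at most $\gamma$, the optimal factors are $1$, $\sqrt\gamma$ and $\gamma$. For three agents with subadditive costs, this raises the known lower bound from $2^{1/3}$ to $\sqrt2$. The new bound is exact when each agent gives all single chores the same cost.

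## 1 Introduction

An allocation of indivisible chores is EFX if every agent, after dropping any one of her chores, finds her bundle no more costly than anyone else's. Two agents can always be treated in this way. Three agents with monotone costs cannot [CS24], and neither can four agents with additive costs [HT26]. This leaves two basic questions: for which costs does EFX survive, and how badly can it fail?

Both questions have been studied under costs with binary marginals and under complement-free costs. Lin, Liu, Tao and Zhou [LLTZ26] found binary instances with 18 agents and no EFX allocation. Christoforidis [Chr26] ruled out every factor below 2 with 255 binary XOS agents. For three subadditive agents, the same note rules out factors below $2^{1/3}$, against an upper bound of 2 [AADM24]. These results leave open how many agents a binary counterexample needs. They also leave open whether three agents admit a better guarantee than many agents do.

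We answer both questions by measuring the violation of EFX against the effect of a single chore. Envy-freeness up to one item (EF1) limits the violation to one such step. We show that three agents can always reduce it to half a step and no further, and that four agents cannot reduce it at all.

### 1.1 Our Contributions

Our first theorem applies to every monotone profile, after each agent's costs are scaled so that her marginals are at most 1.

**Theorem 1.** *Consider $n$ agents with monotone costs whose marginals are at most 1. The smallest additive error up to which EFX can always be guaranteed is $0$ for $n=2$, $1/2$ for $n=3$, and $1$ for every $n\ge4$. The lower bounds hold for subadditive costs.*

An error of $1/2$ disappears when costs are integers. This gives an exact threshold for binary marginals.

**Theorem 2.** *Every instance with $n$ agents and monotone costs with binary marginals has an EFX allocation if and only if $n\le3$. For $n=3$, one can be found in polynomial time with value queries. For every $n\ge4$, there is a counterexample whose costs are also subadditive.*

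In particular, EFX allocations exist for three agents with binary XOS, binary supermodular or matroid rank costs.

Say that a cost function has *growth at most $\gamma$* if adding one chore to a nonempty bundle multiplies its cost by at most $\gamma$.

**Theorem 3.** *Fix $\gamma\ge1$ and consider $n$ agents with monotone costs of growth at most $\gamma$. The smallest $\alpha$ for which an $\alpha$-EFX allocation always exists is $1$ for $n=2$, $\sqrt\gamma$ for $n=3$, and $\gamma$ for every $n\ge4$.*

**Corollary 4.** *There is an instance with three subadditive agents and 68 chores that has no $\alpha$-EFX allocation for any $\alpha<\sqrt2$. The factor $\sqrt2$ is optimal for three subadditive agents each of whom gives all single chores the same cost.*

The three-agent guarantees need an assumption on only two agents. The third may have arbitrary costs, and she receives a bundle that she likes best.

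We do not determine the optimal factor for unrestricted subadditive costs. For three agents it lies in $[\sqrt2,2]$. Our upper bound does not cover instances in which one chore can dominate a whole bundle. We also make no claim that our counterexamples are XOS.

### 1.2 Related Work

**EFX for goods.** EFX was introduced in [CKM+19]. It exists for two agents [PR20], for three additive agents [CGM24], and for any number of agents with binary marginals [BSY23]. It can fail for three submodular agents [AMM+26, MS26]. Theorem 2 shows that the binary existence result for goods carries over to chores for at most three agents.

Our existence proof repairs a three-part partition while a potential defined by one agent increases. This general strategy is due to [AACGMM25]. It is used in [AMM+26] to obtain a $2^{-1/3}$ guarantee for goods with three agents, one of them subadditive. Breaking ties by bundle size comes from the leximin++ rule of [PR20]. Letting one agent choose from a partition prepared without her is the secretive-agent model of [ABR19].

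**EFX for chores.** EF1 allocations exist for all monotone costs [BSV21], and 2-EFX allocations exist for additive costs [GM26]. For binary marginals, [TWYZ25] prove EFX for cancelable costs and 2-EFX for submodular costs. Exact existence for three additive agents is open. Partial results include [YM22], which also allows an unrestricted third agent, and [Zha26].

Our lower bounds use the counting scheme of [LLTZ26, Chr26], in which some bundle must be small and cannot look expensive to all the owners of large bundles. We replace their binary labels with a polychromatic coloring, obtained by a standard use of the local lemma [EL75]. Placing the resulting levels in an interval $[u,2u]$ to obtain subadditivity follows [MS26, Chr26].

## 2 Preliminaries

There are $n$ agents and a set $M$ of $m$ chores. We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$. Agent $i$ has a cost function $c_i:2^M\to\mathbb R_{\ge0}$ that is monotone and satisfies $c_i(\emptyset)=0$. Its *marginals* are the numbers $c_i(S+e)-c_i(S)$ for $e\notin S$. They are *binary* if they all lie in $\{0,1\}$. The function is *subadditive* if $c_i(S\cup T)\le c_i(S)+c_i(T)$ for all $S,T$.

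An allocation $(X_1,\dots,X_n)$ assigns every chore to exactly one agent. It is *EFX up to $\varepsilon$* if
$$c_i(X_i-e)\le c_i(X_j)+\varepsilon\qquad\text{for all } i,j \text{ and all } e\in X_i .$$
It is *$\alpha$-EFX* if the same inequalities hold with right-hand side $\alpha\,c_i(X_j)$. Exact EFX is the case $\varepsilon=0$, or equivalently $\alpha=1$.

**Two known results.** We use the following facts.

- *EF1* [BSV21]. For monotone costs, there is an allocation such that, for all $i,j$ with $X_i\ne\emptyset$, some $e\in X_i$ satisfies $c_i(X_i-e)\le c_i(X_j)$.
- *Local lemma* [EL75; AS16]. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $\mathrm e\,p(d+1)\le1$, then with positive probability none of them occurs.

**Level functions.** To treat additive and multiplicative errors together, we call a real function $f$ on the *nonempty* subsets of $M$ a *level function* if
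$$f(S)\le f(S+e)\le f(S)+1\qquad\text{for all } S\neq\emptyset \text{ and } e\in M. \tag{1}$$

## 3 Main Existence Result

**Theorem 5.** *Consider three agents, where agent 3 has arbitrary costs. In each case below, there is an allocation in which agent 3 envies nobody and agents 1 and 2 have the stated guarantee.*

1. *If $c_1,c_2$ have marginals at most 1, both agents are EFX up to $1/2$.*
2. *If $c_1,c_2$ have binary marginals, both agents are EFX, and the allocation can be found in polynomial time.*
3. *If $c_1,c_2$ have growth at most $\gamma$, both agents are $\sqrt\gamma$-EFX.*

**Proof overview.** Call the two restricted agents $a$ and $b$. We look for three bundles such that $a$ and $b$ can be served whichever bundle agent 3 takes.

Among the partitions in which $b$ accepts at least two parts, we make $a$'s cheapest part as costly as possible. Any partition that does better for $a$ then leaves $b$ with only one acceptable part. We move chores into that part, one at a time.

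The accepted part cannot switch to another part during these moves. A switch would require one chore to carry a bundle across an open window of width 1, which (1) forbids. This is where the constant $1/2$ arises. The moves let us enlarge one part of the original partition indefinitely, unless we meet the partition we want.

### 3.1 The main combinatorial tool

Fix level functions $f_a$ and $f_b$. In this section, a *partition* is an ordered partition of $M$ into three nonempty parts. For a given partition, let $\mu_i$ be the least value of $f_i$ on its parts.

Agent $i$ *accepts* a part $X$ if $|X|=1$, or if
$$f_i(X-e)\le\mu_i+\tfrac12\qquad\text{for every } e\in X.$$
Otherwise she *rejects* it. Thus she accepts every part with $f_i(X)\le\mu_i+\frac12$, and in particular her cheapest part.

A partition is *robust* if each of $a,b$ accepts at least two parts, and every part is accepted by at least one of them.

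**Lemma 6 (Robust partitions).** *If $m\ge3$, a robust partition exists. If $f_a$ is integer-valued, one can be found in polynomial time with $O(m^5)$ value queries.*

*Proof of Theorem 5.* If $m\le2$, give agent 3 nothing and give each other agent at most one chore. Now let $m\ge3$.

In cases 1 and 2, use $c_1$ and $c_2$, restricted to nonempty sets, as the level functions. In case 3, use $\log_\gamma c_i$. This is defined unless $\gamma=1$ or $c_i$ vanishes on some nonempty set. In either exceptional case, $c_i$ is constant on nonempty sets, and we use the zero function.

Take a robust partition and give agent 3 her cheapest part. Each of the other two agents accepts at least one remaining part. Each remaining part is accepted by at least one of them. Hence they can be matched to parts that they accept.

Acceptance is exactly the guarantee claimed in cases 1 and 3. In case 2, costs are integers, so an error of at most $1/2$ means that EFX holds exactly. ∎

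### 3.2 Constructing a robust partition

Call a partition *loose* if $b$ accepts at least two of its parts. Otherwise she accepts only one part $P$, and we say that the partition is *pinned at $P$*. Then $P$ is her cheapest part, and each other part $X$ contains a chore $x$ such that $X-x\neq\emptyset$ and
$$f_b(X)\ge f_b(X-x)>f_b(P)+\tfrac12. \tag{2}$$
Conversely, a partition is loose whenever the two smallest $f_b$-values of its parts differ by at most $1/2$.

The *key* of a part $S$ in position $j\in\{1,2,3\}$ is the triple $(f_a(S),|S|,j)$. Keys are compared lexicographically. A part keeps its position when chores are added to it or removed from it, so we may list the parts in any convenient order.

Loose partitions exist: take two singletons and the remaining chores. Choose a loose partition whose smallest key is as large as possible. Let $L$ be its part of smallest key, and put $\tau=f_a(L)$. Call a part *heavy* if its key exceeds the key of $L$. We use three immediate facts.

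- A part with $f_a>\tau$ is heavy.
- Heavy parts have $f_a\ge\tau$, and all other parts have $f_a\le\tau$.
- Adding chores to $L$, or to a heavy part, produces a heavy part.

The choice of $L$ gives the first of the following statements. We assume the second for a contradiction.

> **(A)** Every partition with three heavy parts is pinned.
>
> **(B)** No partition is robust.

**Lemma 7 (Transfer).** *Let $(P,Q,R)$ have three heavy parts and be pinned at $P$. Let $x\in R$ be such that $R-x$ is nonempty and heavy. Then $(P+x,Q,R-x)$ is pinned at $P+x$.*

*Proof.* By (A), the new partition is pinned. It is not pinned at $Q$, because
$$f_b(P+x)\le f_b(P)+1<f_b(Q)+\tfrac12 .$$
Suppose that it is pinned at $R-x$. Applying (1) and (2) to the two partitions gives
$$f_b(P)-\tfrac12<f_b(R)-1\le f_b(R-x)<f_b(P+x)-\tfrac12\le f_b(P)+\tfrac12 .$$
Also $f_b(Q+x)>f_b(P)$. Hence $(P,Q+x,R-x)$ is loose. Its three parts are heavy, which contradicts (A). ∎

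**Lemma 8.** *Let $(L,K,W)$ be loose, with $K$ and $W$ heavy, and suppose that $a$ rejects $W$. Then there is $e\in W$ such that $Q=W-e$ is nonempty, $f_a(Q)>\tau+\frac12$, and $(L+e,K,Q)$ is pinned at $K$ or at $Q$.*

*Proof.* Here $\mu_a=\tau$, so the rejection of $W$ supplies $e$. All three parts of $(L+e,K,Q)$ are heavy, so this partition is pinned.

Suppose that it is pinned at $L+e$. By (2), both $W-e$ and some set $K-y$ have $f_b$-value greater than $f_b(L)+\frac12$. Then $b$ rejects both $K$ and $W$ in $(L,K,W)$, contrary to looseness. ∎

Call a partition $(L,K,W)$ *standard* if $K$ and $W$ are heavy, $b$ accepts $L$ and $K$, and
$$f_b(W)>f_b(K)+\tfrac12 .$$
The part $L$ is always the one fixed above.

**Lemma 9.** *A standard partition exists.*

*Proof.* Start from the chosen loose partition $(L,K,W)$. Agent $a$ accepts $L$. By (B) she cannot accept all three parts, so we may assume that she rejects $W$. Take $e$ and $Q$ from Lemma 8.

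If $(L+e,K,Q)$ is pinned at $K$, then $f_b(W-e)>f_b(K)+\frac12$. Hence $b$ rejects $W$ in the original partition. She therefore accepts $L$ and $K$, and the original partition is standard.

We may thus assume that $(L+e,K,Q)$ is pinned at $Q$. This gives
$$f_b(K)>f_b(Q)+\tfrac12,\qquad f_b(L+e)>f_b(Q)+\tfrac12. \tag{3}$$

**Agent $a$ accepts $K$ in the original partition.** Then $b$ rejects $W$, since otherwise that partition would be robust. By (1) and (3),
$$f_b(W)\le f_b(Q)+1<f_b(K)+\tfrac12 .$$
The rejection of $W$ must therefore be caused by $L$, so $f_b(L)<f_b(W)-\frac12\le f_b(Q)+\frac12$. On the other hand, (3) gives $f_b(L)>f_b(Q)-\frac12$.

Thus $f_b(L)$ and $f_b(Q)$ differ by less than $1/2$, while $f_b(K+e)>f_b(Q)+\frac12$. It follows that $(L,Q,K+e)$ is standard.

**Agent $a$ rejects $K$ in the original partition.** Apply Lemma 8 with $K$ and $W$ exchanged, obtaining $e'\in K$ and $Q'=K-e'$. If $(L+e',W,Q')$ is pinned at $W$, then $(L,W,K)$ is standard, by the argument at the start of this proof.

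Otherwise it is pinned at $Q'$, and $f_b(W)>f_b(Q')+\frac12$. Together with (3), this yields
$$f_b(Q)\ge f_b(W)-1>f_b(Q')-\tfrac12,\qquad f_b(Q')\ge f_b(K)-1>f_b(Q)-\tfrac12 .$$
Moreover, $f_b(L+e+e')>f_b(Q)$. Hence $(L+e+e',Q,Q')$ is loose. Its three parts are heavy, which contradicts (A). ∎

**Lemma 10 (Growth).** *If $(L,K,W)$ is standard, then so is $(L,K+x,W-x)$ for some $x\in W$.*

*Proof.* Both agents accept $L$, and $b$ accepts $K$. By (B), agent $a$ rejects $W$. Take $e$ and $Q=W-e$ from Lemma 8. Since
$$f_b(Q)\ge f_b(W)-1>f_b(K)-\tfrac12,$$
the partition $(L+e,K,Q)$ is not pinned at $Q$. It is therefore pinned at $K$.

**Shrinking $L+e$.** Move chores from the part $L+e$ to the pinned part, one at a time, for as long as the shrinking part can stay nonempty and heavy. By Lemma 7, we reach a partition $(P,Q,R)$ with three heavy parts that is pinned at $P$. It satisfies $K\subseteq P$, $R\subseteq L+e$, and
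$$f_a(R-y)\le\tau\qquad\text{whenever } y\in R \text{ and } R-y\ne\emptyset. \tag{4}$$

**Moving one chore out of $Q$.** By (2), choose $x\in Q$ such that $Q-x\neq\emptyset$ and $f_b(Q-x)>f_b(P)+\frac12$. Consider the partition
$$\Pi=(P+x,\;Q-x,\;R).$$
Agent $b$ accepts $P+x$ in $\Pi$, because
$$f_b(P+x)\le f_b(P)+1<\min\{f_b(Q-x),f_b(R)\}+\tfrac12 .$$
For agent $a$, we have
$$f_a(Q-x)\ge f_a(Q)-1>\tau-\tfrac12. \tag{5}$$
The other two parts of $\Pi$ are heavy, so $\mu_a>\tau-\frac12$. By (4), agent $a$ accepts $R$.

We claim that $\Pi$ is pinned. If $Q-x$ is heavy, this follows from (A). Otherwise $Q-x$ is a cheapest part for $a$, so she accepts both $Q-x$ and $R$. If $b$ accepted a second part, then $\Pi$ would be robust, contrary to (B). This proves the claim.

Since $b$ accepts $P+x$, the partition $\Pi$ is pinned there. As $K\subseteq P$, we obtain
$$\min\{f_b(Q-x),f_b(R)\}>f_b(K+x)+\tfrac12. \tag{6}$$

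**Returning to $L$.** We now check that $(L,K+x,W-x)$ is standard. Since $Q-x\subseteq W-x$ and $R\subseteq L+e$, inequalities (1) and (6) give
$$f_b(W-x)>f_b(K+x)+\tfrac12,\qquad f_b(L)\ge f_b(R)-1>f_b(K+x)-\tfrac12 .$$
The first inequality is the one required of a standard partition. Together, the two show that $b$ accepts $K+x$.

She also accepts $L$. This is clear if $L$ is her cheapest part. Otherwise her minimum is $f_b(K+x)\ge f_b(K)$, which is at least her minimum in $(L,K,W)$, where she accepted $L$.

The part $K+x$ is heavy. Suppose that $W-x$ is not. Then it is a cheapest part for $a$, and (5) gives
$$f_a(L)=\tau<f_a(W-x)+\tfrac12 .$$
So $a$ accepts $W-x$ and $L$, while $b$ accepts $L$ and $K+x$. This contradicts (B). Hence $W-x$ is heavy, and the partition is standard. ∎

*Proof of Lemma 6.* Under (A) and (B), Lemmas 9 and 10 produce standard partitions in which $K$ grows forever. This is impossible, so a robust partition exists.

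For the algorithm, start from any loose partition, and define $L$ and heaviness from it. The arguments above use maximality only through (A). They invoke (A) and (B) only on partitions that they construct explicitly.

Lemma 10 can be applied at most $m$ times, and each application makes at most $m$ transfers. Thus $O(m^2)$ partitions are inspected, using $O(m)$ queries each. One of them must violate (A) or (B). If it violates (B), it is robust. If it violates (A), it is a loose partition with a strictly larger smallest key, and we restart from it.

An integer-valued level function takes at most $m$ values. There are therefore $O(m^2)$ keys, and $O(m^5)$ queries are made in total. ∎

## 4 Matching Lower Bounds

### 4.1 A polychromatic construction

**Lemma 11.** *For every $n\ge3$, there is $s\ge3$ with the following property. If $|M|\le n(s+1)$, the $s$-subsets of $M$ can be colored with $n$ colors so that every $(s+1)$-subset contains an $s$-subset of each color. For $n=3$, one may take $s=22$.*

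*Proof.* Color the $s$-subsets independently and uniformly at random. A fixed $(s+1)$-set misses some color with probability at most $p=n(1-1/n)^{s+1}$. This event is mutually independent of the events for all $(s+1)$-sets that share no $s$-subset with it. At most $d=(n-1)(s+1)^2$ other $(s+1)$-sets do share one.

For fixed $n$, the quantity $\mathrm e\,p(d+1)$ tends to zero as $s$ grows. For $n=3$ and $s=22$, it equals $3\mathrm e\,(2/3)^{23}\cdot1059<0.78$. The local lemma applies. ∎

Set
$$(r,\beta)=\begin{cases}(2,\tfrac12),&n=3,\\(3,1),&n\ge4.\end{cases}$$
Take $m=ns+r$ chores and a coloring from Lemma 11, with one color for each agent. Define
$$g_i(S)=\begin{cases}
0,&|S|<s,\text{ or } |S|=s\text{ and } S\text{ does not have color } i,\\
\beta,&|S|=s\text{ and } S\text{ has color } i,\\
1,&|S|=s+1,\\
2\beta,&|S|\ge s+2.
\end{cases}$$
Each $g_i$ is monotone and has marginals at most 1. For $n\ge4$, its marginals are binary. For both choices of parameters, $g_i(S)=2\beta$ whenever $|S|\ge s+r-1$.

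**Proposition 12.** *In every allocation, there are agents $i,j$ and a chore $e\in X_i$ such that $|X_i-e|\ge s$ and*
$$g_i(X_i-e)\ge g_i(X_j)+\beta .$$

*Proof.* Since $m<n(s+1)$, some bundle $X_j$ has at most $s$ chores. Every agent gives it level at most $\beta$, and all agents but at most one give it level 0.

**Some bundle has at least $s+r$ chores.** Let $i$ be its owner. For any $e\in X_i$, we have $g_i(X_i-e)=2\beta\ge g_i(X_j)+\beta$.

**Every bundle has at most $s+r-1$ chores.** At least two agents then hold more than $s$ chores, since otherwise at most $ns+r-1$ chores would be allocated. One of these two agents, say $i$, has $g_i(X_j)=0$.

Her bundle contains an $(s+1)$-set. By Lemma 11, it properly contains an $s$-set of color $i$. Removing a chore $e$ outside that $s$-set leaves $g_i(X_i-e)\ge\beta$. ∎

### 4.2 Additive errors and binary marginals

*Proof of Theorems 1 and 2.* For two agents, order bundles by agent 1's cost and then by size. Let agent 1 choose a bipartition whose smaller bundle is as large as possible in this order. If its bundles $X,Y$ satisfied $c_1(X-e)>c_1(Y)$ for some $e\in X$, then $(X-e,Y+e)$ would be a better choice. So either bundle is EFX for agent 1, and agent 2 can pick her cheaper one.

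For three agents, the upper bounds and the algorithm are given by Theorem 5.

For any $n$, take an EF1 allocation, and let $e'\in X_i$ be the chore that removes the envy of $i$ towards $j$. For every $e\in X_i$,
$$c_i(X_i-e)\le c_i(X_i)\le c_i(X_i-e')+1\le c_i(X_j)+1 .$$

For the lower bounds, let
$$c_i(S)=\min\{|S|,2\}+g_i(S).$$
Since $s\ge3$, the two terms never increase on the same step. Hence $c_i$ has marginals at most 1, and they are binary when $n\ge4$.

The function $c_i$ is also subadditive. If $|S|,|T|\ge2$, then $c_i(S\cup T)\le4\le c_i(S)+c_i(T)$. If $T$ is a singleton, then $c_i(S\cup T)\le c_i(S)+1=c_i(S)+c_i(T)$. The case of an empty set is trivial.

In Proposition 12, the set $X_i-e$ has at least two chores. Therefore
$$c_i(X_i-e)\ge c_i(X_j)+\beta .$$
So every allocation has error at least $1/2$ when $n=3$, and at least $1$ when $n\ge4$. ∎

Doubling the three-agent costs gives an instance with marginals in $\{0,1,2\}$ and no EFX allocation. Thus the three-agent part of Theorem 2 fails as soon as one more marginal value is allowed.

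### 4.3 Multiplicative errors and subadditive costs

*Proof of Theorem 3.* The case $n=2$ was proved above, and Theorem 5 gives the upper bound for $n=3$.

For general $n$, take an EF1 allocation. An agent with at most one chore is EFX. Any other agent $i$ satisfies
$$c_i(X_i-e)\le c_i(X_i)\le\gamma\,c_i(X_i-e')\le\gamma\,c_i(X_j),$$
where $e'$ is the chore supplied by EF1.

For the lower bounds, put $c_i(\emptyset)=0$ and $c_i(S)=\gamma^{g_i(S)}$ for $S\ne\emptyset$. These costs are monotone and have growth at most $\gamma$. By Proposition 12, every allocation has agents $i,j$ and a chore $e\in X_i$ with
$$c_i(X_i-e)>0\qquad\text{and}\qquad c_i(X_i-e)\ge\gamma^\beta c_i(X_j).$$
Hence no allocation is $\alpha$-EFX for any $\alpha<\gamma^\beta$. ∎

*Proof of Corollary 4.* Use the preceding instance with $n=3$, $\gamma=2$ and $s=22$, so that $m=68$. Every single chore costs 1, and every nonempty bundle costs $1$, $\sqrt2$ or $2$. These costs are therefore subadditive, and no factor below $\sqrt2$ is attainable.

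Conversely, suppose that $c_i$ is subadditive and gives every single chore cost $u$. Every nonempty $S$ has $c_i(S)\ge u$, so
$$c_i(S+e)\le c_i(S)+u\le2c_i(S).$$
Theorem 5 with $\gamma=2$ gives a $\sqrt2$-EFX allocation. ∎

The upper bound also applies whenever each agent's nonempty bundles have costs in an interval $[u,2u]$, since such costs have growth at most 2. Every instance produced by the compression lemma of [Chr26] has this form. Hence $\sqrt2$ is the strongest three-agent lower bound obtainable by that method.

**AI Disclosure.** This paper was written by an AI system. Its proofs have not been machine-checked.
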